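\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cN}{\mathcal N}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[The congruence kernel over arbitrary rings]{The congruence kernel of locally isotropic groups over arbitrary commutative rings}
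\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a commutative ring, and let $G$ be a simply connected group scheme over $R$ of irreducible type $\Phi$ that has isotropic rank $\ge 2$ Zariski-locally. We determine exactly when the congruence kernel of the elementary subgroup $E(R)$ is central. If $\Phi\ne C_n$, it always is. If $\Phi=C_n$, it is central if and only if for every ideal $I$ of finite index the ideal $(2a,a^2\mid a\in I)$ contains the square of an ideal of finite index. In particular, centrality holds over every noetherian ring, with no invertibility or global isotropy assumption, and it fails for $\Sp_{2n}$ over $\ZZ[x_1,x_2,\ldots]$.
\end{abstract}

\section{Introduction}

Let $G$ be an affine group scheme over a commutative ring $R$. For an ideal $I$ write $G(R,I)$ for the kernel of $G(R)\to G(R/I)$. A subgroup $\Gamma\le G(R)$ has two natural completions. The profinite completion $\widehat\Gamma$ is taken with respect to all normal subgroups of finite index. The congruence completion $\overline\Gamma$ is taken with respect to the subgroups $\Gamma\cap G(R,I)$, where $I$ has finite index in $R$. The kernel $C(\Gamma)$ of $\widehat\Gamma\to\overline\Gamma$ is the \emph{congruence kernel}. For rings of $S$-integers, its computation is the congruence subgroup problem of H.~Bass, J.~Milnor and J.-P.~Serre~\cite{BMS}. In the solutions for groups of higher rank~\cite{BMS,Ma,Ragh}, the decisive step is to show that $C(\Gamma)$ is central in $\widehat\Gamma$.

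Centrality is known to hold well outside the arithmetic setting. M.~Kassabov and N.~Nikolov~\cite{KN} proved it for $\SL_n(\ZZ[x_1,\ldots,x_k])$, $n\ge3$. A.~Rapinchuk and I.~Rapinchuk~\cite{RR} proved it for elementary subgroups of simply connected Chevalley groups of rank $\ge2$ over noetherian rings, with $2$ invertible in types $C_n$ and $G_2$. A.~Stavrova~\cite[Theorem 1.1]{St} proved it for non-split groups under the following hypotheses: $R$ is connected and noetherian; $2\in R^\times$ in types $B_n,C_n,F_4,G_2$ and $3\in R^\times$ in type $G_2$; and $G$ has isotropic rank $\ge1$ over $R$ and $\ge2$ over every local ring of $R$. Here we keep only the last, local, hypothesis, and show that exactly one obstruction to centrality remains.

Throughout the paper, $R$ is an arbitrary commutative ring with $1$, and $G$ is a simply connected semisimple $R$-group scheme whose geometric fibres have the same irreducible root system $\Phi$. We assume that $G$ has \emph{local isotropic rank} $\ge2$, that is, $G_{R_\m}$ contains a split torus of rank $2$ for every maximal ideal $\m$. The type $B_2$ is counted as $C_2$.

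If $G$ has a proper parabolic subgroup $P$, the \emph{elementary subgroup} $E(R)$ is the group $E_P(R)$ of V.~Petrov and A.~Stavrova~\cite{PS}, generated by the points of the unipotent radicals of $P$ and of an opposite subgroup. Elementary subgroups in the absence of a parabolic subgroup were introduced by E.~Voronetsky~\cite{Vo1}. We give a direct construction in \S\,\ref{ssec:E}.

For an ideal $I$, let $I^{(2)}$ be the ideal generated by all $2a$ and $a^2$ with $a\in I$. Consider the following condition on $R$.
\begin{equation}\tag{$*$}
\parbox{0.82\textwidth}{For every ideal $I$ of finite index there is an ideal $J$ of finite index such that $J^2\subseteq I^{(2)}$.}
\end{equation}

\begin{thm}\label{thm:main}
Let $R$ be any commutative ring, and let $G$ be a simply connected $R$-group scheme of irreducible type $\Phi$ and of local isotropic rank $\ge2$. Then $\overline{E(R)}=\overline{G(R)}$, and the following are equivalent.
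\begin{itemize}
\item[(a)] The congruence kernel $C(E(R))$ is central in $\widehat{E(R)}$.
\item[(b)] Every normal subgroup of finite index in $E(R)$ contains $[G(R,J),E(R)]$ for some ideal $J$ of finite index.
\item[(c)] Either $\Phi\ne C_n$ for all $n\ge2$, or $R$ satisfies $(*)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:noeth}
If $R/2R$ is noetherian, in particular if $R$ is noetherian or $2\in R^\times$, then $C(E(R))$ is central for every $G$. If $R$ is the polynomial ring in infinitely many variables over $\ZZ$ or $\FF_2$, then $C(E(R))$ is central if and only if $G$ is not of type $C_n$.
\end{cor}

Thus Theorem~\ref{thm:main} contains the main theorems of~\cite{RR} and~\cite{St}. The rank hypothesis cannot be dropped, as $\SL_2(\ZZ)$ shows. Some further cases of centrality can be extracted from descriptions of normal subgroups. These are due to E.~Abe~\cite{Abe} and D.~Costa and G.~Keller~\cite{CK1,CK2} for split groups, to A.~Stavrova and A.~Stepanov~\cite{StSt} for groups of global rank $\ge2$ with invertible structure constants, and to L.~Danilevich~\cite{Dan} for odd orthogonal groups. No such description is available in our generality (see the introduction of~\cite{Vo2}), and we use none.

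Statement (b) also gives information on the size of the kernel and on the full group of points.

\begin{cor}\label{cor:further}
Assume that the conditions of Theorem~\ref{thm:main} hold.

(i) If $E(R)$ is perfect, then
$$C(E(R))\cong\varprojlim_J\,\coker\bigl(H_2(E(R),\ZZ)\to H_2(G(R/J),\ZZ)\bigr),$$
where $J$ runs over the ideals of finite index.

(ii) The group $\widehat{G(R)}$ is the product of $C(G(R))$ and the closure of $E(R)$, and these two subgroups commute elementwise. Hence $C(G(R))$ is central if and only if it is abelian.
\end{cor}

The group $E(R)$ is perfect unless $\Phi=C_2,G_2$ and $R$ has a residue field $\FF_2$~\cite{LS,Vo1}. The kernel $C(G(R))$ need not be abelian, even for $\SL_3$ over a finitely generated ring (Remark~\ref{rem:full}).

The proofs in~\cite{RR,St} lift Steinberg groups over local rings to $\widehat{E(R)}$. We use no Steinberg groups, and rely on two other ingredients. Call a ring $A$ \emph{pointwise finite} if $A/\p$ is finite for every prime ideal $\p$.

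\begin{thm}\label{thm:level}
Every normal subgroup of finite index in $E(R)$ contains the relative elementary subgroup $E(R,I)$ for some ideal $I$ such that $R/I$ is pointwise finite.
\end{thm}

This takes the place of the level computation~\cite[Theorem 1.4]{St}. We only have to show that $I$ is not contained in a prime with infinite residue field. At such a prime a split torus has enough points to separate the factors in the Chevalley commutator formula, so the structure constants do no harm. The second ingredient concerns the local rings of $R/I$.

\begin{thm}\label{thm:local}
Let $A$ be a local $R$-algebra with nil maximal ideal and finite residue field $k$. If $\Phi=C_n$ and $\operatorname{char}k=2$, assume that $A$ satisfies $(*)$. Then every subgroup of finite index in $G(A)$ contains $G(A,J)$ for some ideal $J$ of finite index.
\end{thm}

The exceptional case is the one in which $\Lie(G_k)$ is not perfect. The ideal $I^{(2)}$ is familiar from Abe's admissible pairs~\cite{Abe}.

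\section{Preliminaries}

\subsection{Relative root subschemes}

We write $[x,y]=xyx^{-1}y^{-1}$. A parabolic subgroup is called proper if it is proper in every fibre. For every $R$-algebra $B$ the group $G_B$ has local isotropic rank $\ge2$, so the following result applies.

\begin{thm}[{\cite[Theorem 1, Lemma 17]{PS}}]\label{thm:PS}
Let $B$ be an $R$-algebra and $P$ a proper parabolic subgroup of $G_B$.

(i) The group $E_P(B)$ is independent of $P$ and normal in $G(B)$.

(ii) If $h\in G(B[t])$ satisfies $h(0)=1$, and its image lies in $E_P(B_\n[t])$ for every maximal ideal $\n$ of $B$, then $h\in E_P(B[t])$.
\end{thm}

Let $\m$ be a maximal ideal of $R$ and $P$ a minimal parabolic subgroup of $G_{R_\m}$. By~\cite{PS} and~\cite[\S\,2.3]{St}, these determine an irreducible, possibly non-reduced, root system $\Psi$ of rank $\ge2$, a split torus $S$ with character group $\ZZ\Psi$ acting on $G_{R_\m}$, and free modules $V_\alpha$ of finite rank, $\alpha\in\Psi$. For an $R_\m$-algebra $B$ put $V_\alpha(B)=V_\alpha\otimes B$. There are functorial maps $X_\alpha\colon V_\alpha(B)\to G(B)$ with $X_\alpha(0)=1$ whose images generate $E_P(B)$. They have the following properties~\cite[Lemmas 2.12, 2.14]{St}. Factors indexed by non-roots are omitted.

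\begin{itemize}
\item[(R1)] $X_\alpha(v)X_\alpha(w)=X_\alpha(v+w)X_{2\alpha}(q_\alpha(v,w))$, where $q_\alpha$ is a homogeneous polynomial map of degree $2$.
\item[(R2)] Unless $\beta$ is a negative multiple of $\alpha$,
$$[X_\alpha(v),X_\beta(w)]=\prod_{i,j>0}X_{i\alpha+j\beta}\bigl(N_{\alpha\beta ij}(v,w)\bigr),$$
where $N_{\alpha\beta ij}$ is a polynomial map, homogeneous of degree $i$ in $v$ and of degree $j$ in $w$.
\item[(R3)] Let $\Theta$ be the intersection of $\Psi$ with an additively closed subset of $\ZZ\Psi\setminus\{0\}$. The products $\prod_{\alpha\in\Theta}X_\alpha(v_\alpha)$, taken in any fixed order, form a group $U_\Theta(B)$, and the coordinates $v_\alpha$ of an element are unique.
\item[(R4)] $\sigma(X_\alpha(v))=X_\alpha(\alpha(\sigma)v)$ for $\sigma\in S(B)$.
\end{itemize}

We need one more property.

\begin{itemize}
\item[(R5)] For each $\gamma\in\Psi$ there is $\beta\in\Psi$, not collinear to $\gamma$ and with $2\beta\notin\Psi$, such that $V_\gamma$ is generated by the images of the maps $N_{\gamma-j\beta,\beta,1,j}$, where $j\in\{1,2\}$ and $\gamma-j\beta\in\Psi$.
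\end{itemize}

To see this, choose $\beta$ not collinear to $\gamma$ with $(\gamma,\beta)>0$ and $2\beta\notin\Psi$. If $\Phi=G_2$, then $\Psi=G_2$, and we take $\beta$ long, so that $\gamma-2\beta\notin\Psi$. Put $\alpha=\gamma-\beta\in\Psi$. By~\cite[Lemma 2.17]{St}, which is a version of~\cite[Lemma 10]{PS}, the module $V_{\alpha+\beta}$ is generated by the image of $N_{\alpha\beta11}$ if $\alpha-\beta\notin\Psi$. If $\alpha-\beta\in\Psi$ and $\Phi\ne G_2$, it is generated by the images of $N_{\alpha\beta11}$, $N_{\alpha-\beta,\beta,1,2}$ and $N_{\alpha-\beta,2\beta,1,1}$. The last map is absent here, and (R5) follows.

By finite presentation, these data and properties spread out to $R_s$ for some $s\notin\m$. We call $s$, together with these data, a \emph{chart}, and we fix a basis of each $V_\alpha$. We also fix finitely many charts whose elements $s$ generate the unit ideal. Only these charts are used below.

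\subsection{Dilation}

The lemmas of this subsection are the usual tools of the Quillen--Suslin method, adapted to isotropic groups in~\cite{PS}. We include proofs of the versions that we use.

\begin{lem}\label{lem:denom}
Let $B$ be an $R$-algebra and $T\subseteq B$ a multiplicative set.

(i) If $h,h'\in G(B[Z])$ are trivial at $Z=0$ and have the same image in $G(T^{-1}B[Z])$, then $h(bZ)=h'(bZ)$ for some $b\in T$.

(ii) If $h\in G(T^{-1}B[Z])$ is trivial at $Z=0$, then for some $b\in T$ the element $h(bZ)$ lifts to an element of $G(B[Z])$ that is trivial at $Z=0$.
\end{lem}
\begin{proof}
Define $G$ by finitely many equations in an affine space, with the identity at the origin. In (i), the coordinates of $h$ and $h'$ differ by elements of $ZB[Z]$ killed by some $b\in T$. In (ii), a substitution $Z\mapsto bZ$ allows us to lift the coordinates to $ZB[Z]$. The equations then take values in $ZB[Z]$ killed by an element of $T$, and a second substitution makes these values zero.
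\end{proof}

Fix a chart $s$ and an $R_s$-algebra $B$. For $m\ge1$ put
$$H_m=\bigl\langle X_\alpha(Z^mv)\mid\alpha\in\Psi,\ v\in V_\alpha(B[Z])\bigr\rangle\le G(B[Z]).$$
By (R1), $H_1$ is generated by the elements $X_\alpha(Zce)$, where $c\in B[Z]$ and $e$ is a basis vector of $V_\alpha$.

\begin{lem}\label{lem:dil}
If $h\in E_P(B[Z])$ and $h(0)=1$, then $h(Z^k)\in H_1$ for some $k\ge1$.
\end{lem}
\begin{proof}
Let $H_m^\gamma$ be generated by those generators of $H_m$ whose root is not collinear to $\gamma$. We claim that $X_\gamma(Z^{3m}V_\gamma(B[Z]))\subseteq H_m^\gamma$. Treating first the roots $\gamma$ with $2\gamma\notin\Psi$, we may assume the claim for $2\gamma$. Take $\beta$ as in (R5) and put $\alpha=\gamma-j\beta$. Expand $[X_\alpha(Z^{(3-j)m}v),X_\beta(Z^mw)]\in H_m^\gamma$ by (R2). One factor is $X_\gamma(Z^{3m}N_{\alpha\beta1j}(v,w))$, and all the others lie in $H_m^\gamma$. The vectors $N_{\alpha\beta1j}(v,w)$ generate $V_\gamma(B[Z])$ additively, so the claim follows from (R1).

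The claim and (R2) show that $xH_{3m}x^{-1}\le H_m$ for every $x=X_\delta(u)$ with $u\in V_\delta(B)$. By (R1), $X_\alpha(v(Z))\in X_\alpha(v(0))H_1$. Since $h(0)=1$, it follows that $h$ is a product of conjugates of elements of $H_1$ by elements of $E_P(B)$. If each conjugating element is a product of at most $r$ root elements, take $k=3^r$.
\end{proof}

\begin{lem}\label{lem:dil2}
Let $B$ be an $R$-algebra, and let $b\in B$ be such that $B_b$ is an algebra over a chart. Let $\mathcal F$ be a set of polynomial points of $G$ over $B$, in one variable $u$, that are trivial at $u=0$. Assume that for every $\alpha\in\Psi$ and every basis vector $e\in V_\alpha$, some member of $\mathcal F$ becomes $X_\alpha(\varepsilon ue)$ over $B_b$, with $\varepsilon\in B_b^\times$. Let $h\in G(B[Z])$ be trivial at $Z=0$ and have image in $E_P(B_b[Z])$. Then for some $M,k\ge1$ the element $h(b^MZ^k)$ is a product of elements $g(Zc)^{\pm1}$ with $g\in\mathcal F$ and $c\in B[Z]$.
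\end{lem}
\begin{proof}
By Lemma~\ref{lem:dil}, over $B_b$ the element $h(Z^k)$ is a product of elements $X_\alpha(Zce)^{\pm1}$ with $c\in B_b[Z]$. After a substitution $Z\mapsto b^nZ$, each factor is the image of some $g(Zc')^{\pm1}$ with $c'\in B[Z]$. Now apply Lemma~\ref{lem:denom}~(i).
\end{proof}

\subsection{The elementary subgroup}\label{ssec:E}

\begin{dfn}
Let $B$ be an $R$-algebra. An element $h\in G(B[t])$ is \emph{locally elementary} if $h(0)=1$ and there are $b_1,\ldots,b_l\in B$ generating the unit ideal such that, for each $j$, the image of $h$ lies in $E_{P_j}(B_{b_j}[t])$ for a proper parabolic subgroup $P_j$ of $G_{B_{b_j}}$. We let $E(B)$ be the set of values $h(1)$ of all such $h$.
\end{dfn}

By Theorem~\ref{thm:PS}~(i), $E(B)$ is a normal subgroup of $G(B)$, and it is functorial in $B$. If $G_B$ has a proper parabolic subgroup $P$, then $E(B)=E_P(B)$. Indeed, one inclusion is Theorem~\ref{thm:PS}~(ii). For the other, the unipotent radical of a parabolic subgroup is isomorphic, as a pointed scheme, to a vector bundle~\cite[Exp.~XXVI, \S\,2]{SGA3}, so each of its points is joined to $1$ by a line.

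Normality and generation by a morphism from an affine space are due to Voronetsky~\cite{Vo1}, who works with ind-pro-completions. We need the following explicit form of the generators.

\begin{lem}\label{lem:gen}
There are locally elementary $g_1,\ldots,g_n\in G(R[t])$ with the following properties.

(i) For each chart $s$, each $\alpha\in\Psi$ and each basis vector $e\in V_\alpha$, some $g_i$ has image $X_\alpha(s^\nu te)$ in $G(R_s[t])$, for some $\nu\ge0$.

(ii) For every $R$-algebra $B$, the group $E(B)$ is generated by the $g_i(b)$, $b\in B$.
\end{lem}
\begin{proof}
Given $s,\alpha,e$, use Lemma~\ref{lem:denom}~(ii) to lift some $X_\alpha(s^\nu te)$ to $g\in G(R[t])$ with $g(0)=1$. Let $s'$ be any chart, with parabolic subgroup $P'$ and root subschemes $X'_\beta$. By Theorem~\ref{thm:PS}~(i), the image of $g(tZ)$ lies in $E_{P'}(R_{ss'}[t,Z])$. Apply Lemma~\ref{lem:dil2} to $B=R_{s'}[t]$, $b=s$, the chart $s'$, the family $\{X'_\beta(ue')\}$ and $h=g(tZ)$. Setting $Z=1$, we get $g(s^Mt)\in E_{P'}(R_{s'}[t])$ for large $M$. Hence $g(s^Mt)$ is locally elementary for large $M$. We take these finitely many elements as the $g_i$.

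Clearly $g_i(b)\in E(B)$. Conversely, let $h\in G(B[t])$ be locally elementary. We may assume that each $B_{b_j}$ in the definition is an algebra over a chart. Apply Lemma~\ref{lem:dil2} over $B[X,Y]$ to $h(X+YZ)h(X)^{-1}$ and the family $\{g_i\}$, and set $Z=1$. For large $M$ we find that $h(x+b_j^My)h(x)^{-1}$ lies in the subgroup generated by the $g_i(b)$, for all $x,y\in B$ and all $j$. Write $1=\sum b_j^My_j$ and let $x$ run through the partial sums. This shows that $h(1)$ lies in that subgroup.
\end{proof}

We fix the $g_i$ from now on. For an ideal $I$ of $R$, let $E(R,I)$ be the normal subgroup of $E(R)$ generated by all $g_i(x+a)g_i(x)^{-1}$ with $x\in R$ and $a\in I$. The next proof uses the double of a ring, as in~\cite{Stein}. Compare part~(i) with~\cite[Theorem 1.1]{StSt}, and part~(ii) with~\cite[Lemma 5.1]{St}.

\begin{lem}\label{lem:rel}
(i) $[G(R,I),E(R)]\le E(R,I)$.

(ii) If $e\in R$ and $e(1-e)\in I$, then $[g_i(ex),g_j((1-e)y)]\in E(R,I)$ for all $i,j$ and all $x,y\in R$.
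\end{lem}
\begin{proof}
Let $D=\{(x,y)\in R\times R\mid x-y\in I\}$, regarded as an $R$-algebra via the diagonal. Then $G(D)$ consists of the pairs of elements of $G(R)$ that agree modulo $I$. The two components of each generator of $E(D)$ are congruent modulo $E(R,I)$. Hence $(g,1)\in E(D)$ implies $g\in E(R,I)$.

(i) For $g\in G(R,I)$ and $u\in E(R)$ we have $([g,u],1)=[(g,1),(u,u)]\in E(D)$ by normality.

(ii) Put $u=g_i(ext)$ and $v=g_j((1-e)yt)$. The ring $R/I$ is a product of two rings, over one of which $u$ is trivial and over the other $v$. So $h=([u,v],1)$ lies in $G(D[t])$. After inverting $e$ we have $(1-e,0)\in D_e$. Therefore $(v,1)=g_j((1-e,0)yt)$ is locally elementary over $D_e$, and so is $h=[(u,u),(v,1)]$. By symmetry $h$ is locally elementary over $D_{1-e}$. Hence it is locally elementary over $D$, and $h(1)\in E(D)$.
\end{proof}

\subsection{Pointwise finite rings}

A pointwise finite ring $A$ has dimension zero. So $\Spec A$ is a profinite space, and each map $A\to A_\p$ is surjective, with kernel generated by the idempotents in $\p$. The maximal ideal of $A_\p$ is nil. We use freely that, over a local ring, points of smooth affine or projective schemes lift along nil ideals.

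\begin{lem}\label{lem:pf}
Let $A$ be a pointwise finite $R$-algebra. Then $G(A)=E(A)$. If $A$ is local, then $G_A$ is quasi-split, and $G_A\cong\Sp_{2n}$ if $\Phi=C_n$. If $R/I$ is pointwise finite, then $E(R)\to G(R/I)$ is surjective.
\end{lem}
\begin{proof}
Let $A$ be local. By Lang's theorem, $G$ has a Borel subgroup over the residue field, and is split there if $\Phi=C_n$. The schemes of Borel subgroups and of isomorphisms are smooth, so the same holds over $A$. A simply connected quasi-split group over a local ring coincides with its elementary subgroup~\cite[Lemma 5.2]{St}, so $G(A)=E(A)$.

In general, let $g\in G(A)$. It is a product of elements $g_i(b)^{\pm1}$ over each $A_\p$, hence over $\varepsilon A$ for some idempotent $\varepsilon\notin\p$. So there is a decomposition $1=\sum\varepsilon_l$ into orthogonal idempotents such that each component of $g\in\prod G(\varepsilon_lA)$ lies in $E(\varepsilon_lA)$. The latter group is generated by the $g_i(\varepsilon_lb)\in E(A)$. The last assertion now follows from Lemma~\ref{lem:gen}~(ii).
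\end{proof}

\section{The level of a subgroup of finite index}

Let $N$ be a normal subgroup of finite index in $E(R)$, and let $\varphi\colon E(R)\to E(R)/N$ be the projection. Put
$$I=\{a\in R\mid\varphi(g_i(x+ay))=\varphi(g_i(x))\ \text{for all }i\text{ and all }x,y\in R\}.$$
This is an ideal, and $E(R,I)\le N$. To prove Theorem~\ref{thm:level}, we fix a prime $\p$ with $R/\p$ infinite and show that $I\not\subseteq\p$. Put $O=R_\p$, and fix a chart $s\notin\p$.

\subsection{Separation of root elements}

\begin{lem}\label{lem:sep}
Let $\alpha,\beta\in\Psi$ be linearly independent, let $\gamma=\alpha+j\beta\in\Psi$ with $j\ge1$, and let $\Theta=\Psi\cap\{i\alpha+l\beta\mid i,l\ge1\}$. There are a finite set $\Sigma\subseteq S(O)$ and $\mu\in O^\times$ with the following property. If $B$ is an $O$-algebra and $u\in U_\Theta(B)$ has $\gamma$-coordinate $v$, then the group generated by the $\sigma(u)$, $\sigma\in\Sigma$, contains an element of the form $X_\gamma(\mu v)X_{2\gamma}(v')$.
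\end{lem}
\begin{proof}
The root $\gamma$ is not a sum of two or more elements of $\Theta$. So the $\gamma$-coordinate does not depend on the order of the factors, and it is a homomorphism $U_\Theta(B)\to V_\gamma(B)$. Order $\Theta$ by a linear form that is positive and injective on $\Theta$. The subgroups $U_{\ge\delta}$ and $U_{>\delta}$ corresponding to the roots $\ge\delta$ and $>\delta$ are normal in $U_\Theta(B)$. Let $U_{(\gamma)}$ be the subgroup corresponding to $\gamma$ and $2\gamma$.

Let $\delta_1<\dots<\delta_r$ be the elements of $\Theta\setminus\{\gamma,2\gamma\}$. None of them is collinear to $\gamma$, so there are cocharacters of $S$ orthogonal to $\delta_l$ but not to $\gamma$. Since the residue field of $O$ is infinite, there is $\sigma_l\in S(O)$ with $\delta_l(\sigma_l)=1$ and $\gamma(\sigma_l)-1\in O^\times$.

Put $u_0=u$ and $u_l=\sigma_l(u_{l-1})u_{l-1}^{-1}$. We show by induction that $u_l\in U_{(\gamma)}U_{>\delta_l}$. We know that $u_{l-1}\in U_{(\gamma)}U_{\ge\delta_l}$, so $u_{l-1}\equiv aX_{\delta_l}(w)$ modulo $U_{>\delta_l}$ with $a\in U_{(\gamma)}$. Since $\sigma_l$ fixes $X_{\delta_l}(w)$, we get $u_l\equiv\sigma_l(a)a^{-1}$, as required.

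Thus $u_r\in U_{(\gamma)}$, and its $\gamma$-coordinate is $\mu v$ with $\mu=\prod_l(\gamma(\sigma_l)-1)$. Take for $\Sigma$ the set of products of all subsets of $\{\sigma_1,\ldots,\sigma_r\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:level}}

Let $\Lambda$ be the group of all $h\in E(R[X,Y,Z])$ that are trivial at $Z=0$ and satisfy $h(x,y,z)\in N$ for all $x,y,z\in R$. Put $B=O[X,Y,Z]$. Let $\cN$ be the set of all $h\in G(B)$ such that $h(X,Y,bZ)$ is the image of an element of $\Lambda$ for some $b\in R\setminus\p$. Since $\Lambda$ is stable under the substitutions $Z\mapsto bZ$, the set $\cN$ is a group. Let $N_\p$ be the image of $N$ in $G(O)$.

\begin{lem}\label{lem:null}
(i) If $g\in N_\p$, $\alpha\in\Psi$ and $v\in V_\alpha(B)$, then $[X_\alpha(Zv),g]\in\cN$.

(ii) Let $\beta\in\Psi$ with $2\beta\notin\Psi$, and let $w_1,\ldots,w_m\in V_\beta(O)$. There is $\eta\in O^\times$ such that $X_\beta(\eta w_l)\in N_\p$ for all $l$.
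\end{lem}
\begin{proof}
The element $X_\alpha(Zv)$ is a product of elements $X_\delta(Zce)^{\pm1}=g_i(s^{-\nu}Zc)^{\pm1}$ with $c\in B$. So after a substitution $Z\mapsto bZ$, $b\notin\p$, it lifts to an element of $E(R[X,Y,Z])$ that is trivial at $Z=0$. Since $N$ is normal in $E(R)$, this proves (i).

In the same way there are $b\notin\p$ and $h_l\in E(R[Z])$ with images $X_\beta(bZw_l)$. The map $z\mapsto(\varphi(h_l(z)))_l$ takes finitely many values on $R$, while $R/\p$ is infinite. So it takes the same value at some $z,z'$ with $z-z'\notin\p$. Then $h_l(z)h_l(z')^{-1}\in N$ has image $X_\beta(b(z-z')w_l)$, which proves (ii).
\end{proof}

\begin{lem}\label{lem:roots}
One has $X_\gamma(ZV_\gamma(B))\subseteq\cN$ for every $\gamma\in\Psi$.
\end{lem}
\begin{proof}
As before, we may assume the claim for $2\gamma$. Take $\beta$ as in (R5), and let $\alpha=\gamma-j\beta\in\Psi$, $v\in V_\alpha(B)$ and $w\in V_\beta(O)$. By (R1) and (R5) it suffices to show that $X_\gamma(ZN_{\alpha\beta1j}(v,w))\in\cN$.

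Let $\Sigma$ and $\mu$ be as in Lemma~\ref{lem:sep}. By Lemma~\ref{lem:null}~(ii) there is $\eta\in O^\times$ with $X_\beta(\eta\beta(\sigma)w)\in N_\p$ for all $\sigma\in\Sigma$. Put
$$u=[X_\alpha(\mu^{-1}\eta^{-j}Zv),X_\beta(\eta w)]\in U_\Theta(B).$$
Its $\gamma$-coordinate is $\mu^{-1}ZN_{\alpha\beta1j}(v,w)$. By (R4) and Lemma~\ref{lem:null}~(i), $\sigma(u)\in\cN$ for all $\sigma\in\Sigma$. Hence $\cN$ contains an element $X_\gamma(ZN_{\alpha\beta1j}(v,w))X_{2\gamma}(v')$. This element is trivial at $Z=0$, so $v'$ is divisible by $Z$, and $X_{2\gamma}(v')\in\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $h=g_i(X+YZ)g_i(X)^{-1}$. Its image in $G(B)$ lies in $E_P(B)$ and is trivial at $Z=0$. By Lemmas~\ref{lem:dil} and~\ref{lem:roots}, the image of $h(X,Y,Z^k)$ lies in $\cN$ for some $k$. By Lemma~\ref{lem:denom}~(i), there is $b\notin\p$ such that $h(X,Y,b^kZ^k)$ itself lies in $\Lambda$. Setting $Z=1$, we obtain $\varphi(g_i(x+b^ky))=\varphi(g_i(x))$ for all $x,y\in R$. The product over all $i$ of these elements $b^k$ lies in $I\setminus\p$.
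\end{proof}

\section{Groups over local rings with nil maximal ideal}

Let $A$ be as in Theorem~\ref{thm:local}, with maximal ideal $\m$. We may assume that the given subgroup $N\le G(A)$ of finite index is normal. Since $G_A$ splits over a finite \'etale extension, it is a closed subgroup of some $\GL_{m,A}$. We regard $\g=\Lie(G_A)$ as a direct summand of the module of matrices. Smoothness gives two standard facts.
\begin{itemize}
\item[(L1)] If $K'\subseteq K\subseteq\m$ are ideals and $K^2\subseteq K'$, then $g\mapsto g-1$ identifies $G(A,K)/G(A,K')$ with $K\g/K'\g$.
\item[(L2)] If $K,L\subseteq\m$, then $G(A,K+L)=G(A,K)G(A,L)$.
\end{itemize}
For (L2), let $g\in G(A,K+L)$. The point over $A/(K\cap L)$ that equals $1$ modulo $K$ and $g$ modulo $L$ lifts to some $h\in G(A,K)$, and then $h^{-1}g\in G(A,L)$.

\subsection{The case of a perfect Lie algebra}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $(\Phi,\operatorname{char}k)\ne(C_n,2)$]
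We first show that $\g=[\g,\g]$. By Nakayama's lemma it is enough to check this over $\bar k$, in a Chevalley basis. Since $G$ is simply connected, the elements $h_a=[e_a,e_{-a}]$ span the Cartan subalgebra. Further, $[h_b,e_a]=\langle a,b^\vee\rangle e_a$. For each root $a$ there is a root $b$ with $\langle a,b^\vee\rangle=1$, unless $a$ is a long root of $C_n$. In that case $\operatorname{char}k\neq2$, and we take $b=a$.

For $\xi\in\g$ choose $\theta_\xi\in G(A[[t]])$ with $\theta_\xi\equiv1+t\xi$ modulo $t^2$. It can be evaluated at any element of $\m$. Choose $\xi_1,\ldots,\xi_r\in\g$ whose images generate the finite additive group $\g/\m\g$. Then $\g=\sum_l[\xi_l,\g]$.

Suppose that $a,b\in\m$ satisfy $\theta_{\xi_l}(a)N=\theta_{\xi_l}(b)N$ for all $l$, and put $d=a-b$. We claim that $G(A,dA)\le N$.

Let $\n\subseteq\m$ be a finitely generated, hence nilpotent, ideal containing $a$ and $b$. The element $u_l=\theta_{\xi_l}(a)\theta_{\xi_l}(b)^{-1}$ lies in $N$, and $u_l\equiv1+d\xi_l$ modulo $d\n$. For $i\ge1$, $c\in\n^i$ and $\zeta\in\g$, the identity $[g,h]=1+(gh-hg)g^{-1}h^{-1}$ gives
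$$[u_l,\theta_\zeta(c)]\equiv1+dc\,[\xi_l,\zeta]\pmod{d\n^{i+1}}.$$
These commutators lie in $N$, and by (L1) they generate $G(A,d\n^i)/G(A,d\n^{i+1})$. Hence $G(A,d\n)\le N$. Taking the union over all $\n$, we get $G(A,d\m)\le N$. Finally, the $u_l$ generate $G(A,dA)/G(A,d\m)$ by (L1). This proves the claim.

Let $J$ be the ideal generated by all such $d$. By (L2), $G(A,J)\le N$. The map $a\mapsto(\theta_{\xi_l}(a)N)_l$ on $\m$ has finitely many fibres, and each of them lies in one coset of $J$. So $J$ has finite index.
\end{proof}

\subsection{The symplectic case}

\begin{proof}[Proof of Theorem~\ref{thm:local} for $(\Phi,\operatorname{char}k)=(C_n,2)$]
By Lemma~\ref{lem:pf}, $G_A=\Sp_{2n}$. Let $T$ be the diagonal torus, and let $x_a$, $a\in\Phi$, be the root subgroups. The set
$$M=\{d\in\m\mid x_a(d)\in N\text{ for all }a\in\Phi\}$$
is an additive subgroup of finite index. Put $L=MA$ and $K=L^{(2)}$.

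A short root $a$ maps $T(A)$ onto $A^\times$, and $A$ is additively generated by its units. Conjugating by $T(A)$, we get $x_a(L)\subseteq N$ for every short root $a$. Every long root has the form $a+2b$ with $a$ long and $b$ short, and
\begin{align*}
[x_a(r),x_b(d)]&=x_{a+b}(\pm rd)\,x_{a+2b}(\pm rd^2),\\
[x_{a+b}(r),x_b(d)]&=x_{a+2b}(\pm2rd).
\end{align*}
Taking $r\in A$ and $d\in L$, we conclude that $x_a(K)\subseteq N$ for all roots $a$. For $c\in K$ we have
$$x_a(1)x_{-a}(c)x_a(-1)=x_{-a}\Bigl(\frac c{1+c}\Bigr)\,a^\vee(1+c)\,x_a\Bigl(\frac{-c}{1+c}\Bigr),$$
so $a^\vee(1+c)\in N$. Since $K\subseteq\m$, the group $G(A,K)$ lies in the big cell, and it is generated by the elements $x_a(c)$ and $a^\vee(1+c)$ with $c\in K$. Thus $G(A,K)\le N$.

By $(*)$ there is an ideal $J_0$ of finite index with $J_0^2\subseteq K$. We may assume that $K\subseteq J_0\subseteq\m$. By (L1), $N\cap G(A,J_0)$ corresponds to a subgroup $W$ of finite index in $J_0\g/K\g$. Let $J$ be the ideal of all $c\in J_0$ such that the class of $c\xi$ lies in $W$ for every $\xi\in\g$. This class depends only on the image of $\xi$ in the finite set $\g/J_0\g$. So $J$ has finite index, and $G(A,J)\le N$.
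\end{proof}

\section{Proof of the main theorem}

\subsection{A lemma on bilinear forms}

The necessity of $(*)$ rests on the following lemma, which is in the spirit of H.~Flanders' theorem on spaces of matrices of bounded rank~\cite{Fl}.

\begin{lem}\label{lem:forms}
Let $\mu\colon V\times V\to V'$ be a symmetric bilinear map of $\FF_2$-vector spaces. Suppose that $b_\lambda=\lambda\circ\mu$ has finite rank for every $\lambda\in\Hom(V',\FF_2)$. Then $\mu(W,W)=0$ for some subspace $W\le V$ of finite codimension.
\end{lem}
\begin{proof}
The compact group $\Hom(V',\FF_2)$ is the union of the closed sets $\{\lambda\mid\operatorname{rank}b_\lambda\le r\}$. By Baire's theorem one of them has an interior point, so finitely many of its translates cover the group. Rank is subadditive, so the ranks of the $b_\lambda$ are bounded. We use induction on their maximum $r$. If $r=0$, then $\mu=0$.

Let $r>0$, let $b_{\lambda_0}$ have rank $r$, and let $W_0$ be its radical. It suffices to show that every $b_\lambda$ has rank $<r$ on $W_0$. Otherwise some $b_\lambda$ is non-degenerate on an $r$-dimensional subspace $U\le W_0$. The forms $b_\lambda$ and $b_{\lambda+\lambda_0}$ agree on $U\times V$, so they give the same orthogonal decomposition $V=U\oplus U^\perp$. Both have rank $\le r$, so both vanish on $U^\perp$. Hence they are equal, and $b_{\lambda_0}=0$, a contradiction.
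\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:pf}, $E(R)$ maps onto $G(R/J)$ for every ideal $J$ of finite index. Hence $\overline{E(R)}=\overline{G(R)}$.

Put $\Gamma_J=E(R)\cap G(R,J)$. By compactness, the image of $C(E(R))$ in a finite quotient $E(R)/N$ is the intersection of the images of the $\Gamma_J$. So it equals one of these images. Therefore (a) is equivalent to the following statement.
\begin{itemize}
\item[(a$'$)] Every normal subgroup of finite index in $E(R)$ contains $[\Gamma_J,E(R)]$ for some ideal $J$ of finite index.
\end{itemize}
In particular, (b) implies (a).

\begin{proof}[Proof that {\rm(c)} implies {\rm(b)}]
Let $\varphi\colon E(R)\to F$ be a finite quotient with kernel $N$. Take $I$ as in Theorem~\ref{thm:level}, and put $A=R/I$. By Lemma~\ref{lem:rel}~(i),
\begin{equation}\label{eq:I}
[G(R,I),E(R)]\le N.
\end{equation}
By Lemma~\ref{lem:pf}, $E(R)$ maps onto $G(A)$. Hence $\varphi$ induces a surjection $\psi\colon G(A)\to F/\Cent(F)$.

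For an idempotent $\varepsilon\in A$ we have $G(A)=G(\varepsilon A)\times G((1-\varepsilon)A)$. Let $F_\varepsilon$ be the preimage of $\psi(G(\varepsilon A))$ in $F$. If $e\in R$ lifts $\varepsilon$, then by Lemma~\ref{lem:pf} the group $F_\varepsilon$ is generated by $\Cent(F)$ and the $\varphi(g_i(ex))$, $x\in R$. By Lemma~\ref{lem:rel}~(ii), $F_\varepsilon$ and $F_{1-\varepsilon}$ commute, and their product is $F$. Suppose that $\varepsilon\varepsilon'=0$ and $F_\varepsilon=F_{\varepsilon'}$. Then $F_\varepsilon\le F_{1-\varepsilon}$, so $F_{1-\varepsilon}=F$ and $F_\varepsilon=\Cent(F)$.

Let $\Omega$ be the set of $\p\in\Spec A$ such that $F_\varepsilon\ne\Cent(F)$ for every idempotent $\varepsilon\notin\p$. Finitely many distinct primes can be separated by orthogonal idempotents. By the previous paragraph, $|\Omega|$ is therefore at most the number of subgroups of $F$.

The map $A\to\prod_{\p\in\Omega}A_\p$ is surjective. Its kernel $K$ is the directed union of the ideals $\varepsilon A$, where $\varepsilon$ is an idempotent lying in every $\p\in\Omega$. By compactness of $\Spec A$, each such $\varepsilon$ is a finite sum of orthogonal idempotents $\varepsilon_l$ with $F_{\varepsilon_l}=\Cent(F)$. So $\psi$ is trivial on $G(A,K)$, and it factors through $\prod_{\p\in\Omega}G(A_\p)$.

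Condition $(*)$ passes to quotient rings, so Theorem~\ref{thm:local} applies to each $A_\p$. We obtain an ideal $J\supseteq I$ of finite index in $R$ such that $\psi$ is trivial on $G(A,J/I)$. This means that $[\Gamma_J,E(R)]\le N$. Finally, $G(R,J)=\Gamma_JG(R,I)$, because $E(R)$ maps onto $G(A)$. Together with~\eqref{eq:I}, this gives $[G(R,J),E(R)]\le N$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(c)}]
Let $\Phi=C_n$, and let $I$ be an ideal of finite index. Put $A=R/I^{(2)}$ and $\fa=I/I^{(2)}$. Then $2a=a^2=0$ for all $a\in\fa$. So $A$ is a finite product of pointwise finite local rings. By Lemma~\ref{lem:pf}, $G_A\cong\Sp_{2n}$, and $E(R)$ maps onto $G(A)$.

We construct finite quotients of $G(A,\fa)$ modelled on J.~Igusa's theta subgroups~\cite{Ig}. Let $V=A^{2n}$ have basis $e_{\pm1},\ldots,e_{\pm n}$, and put $f(v,w)=\sum_{i>0}v_iw_{-i}$. The group $G(A)$ preserves $\omega(v,w)=f(v,w)-f(w,v)$. For $g\in G(A,\fa)$ put
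$$\delta_g(v)=f(gv,gv)-f(v,v)\in\fa.$$
Since $f(v,w)+f(w,v)=\omega(v,w)+2f(w,v)$, we have
$$\delta_g(v+w)-\delta_g(v)-\delta_g(w)=2\bigl(f(gw,gv)-f(w,v)\bigr)\in2\fa=0.$$
So $\delta_g$ is additive. It vanishes on $\fa V$, because $\delta_g(av)=a^2\delta_g(v)$. Hence for $g,h\in G(A,\fa)$ we have
$$\delta_{gh}(v)=\delta_g(hv)+\delta_h(v)=\delta_g(v)+\delta_h(v).$$
Thus for every $\lambda\in\Hom(\fa,\FF_2)$ the map $g\mapsto\lambda\circ\delta_g$ is a homomorphism from $G(A,\fa)$ to the finite group $\Hom(V/\fa V,\FF_2)$. Its kernel contains a normal subgroup $N_\lambda$ of finite index in $G(A)$.

By (a$'$) there is an ideal $J$ of finite index in $R$ such that $\Gamma_J$ has central image in $G(A)/N_\lambda$. The image of $\Gamma_J$ in $G(A)$ is all of $G(A,JA)$. Indeed, an element of $G(A,JA)$ and the element $1\in G(R/J)$ together define a point of $G$ over $R/(I^{(2)}\cap J)$. This ring is pointwise finite, so the point lifts to $E(R)$.

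Let $a\in\fa\cap JA$. The transvections $\tau_i\colon v\mapsto v+av_{-i}e_i$, $i=1,2$, lie in $G(A,\fa\cap JA)$ and are conjugate in $G(A)$. Hence $\tau_1\tau_2^{-1}\in N_\lambda$. Since $\delta_{\tau_i}(v)=av_{-i}^2$, evaluation at $v=e_{-1}$ gives $\lambda(a)=0$.

So every $\lambda$ vanishes on an ideal of finite index, and the form $\lambda(xy)$ on $\fa$ has finite rank. By Lemma~\ref{lem:forms}, $\fa$ has a subgroup $W$ of finite index with $W\cdot W=0$. The preimage of $WA$ in $R$ is an ideal of finite index whose square lies in $I^{(2)}$. Thus $R$ satisfies $(*)$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:noeth}]
Let $R/2R$ be noetherian, and let $I$ have finite index. The module $I/2I$ is finitely generated, since $I/(I\cap2R)$ is an ideal of $R/2R$ and $2R/2I$ is finite. So $I/I^{(2)}$ is a finitely generated nilpotent ideal of finite index in $R/I^{(2)}$. Hence $R/I^{(2)}$ is finite, and $(*)$ holds with $J=I^{(2)}$.

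Now let $R$ be one of the two polynomial rings, and let $I=(2,x_1,x_2,\ldots)$. Then $R/I^{(2)}$ maps onto the exterior algebra $\FF_2[x_1,x_2,\ldots]/(x_1^2,x_2^2,\ldots)$. Any ideal of finite index in this algebra contains two linearly independent linear forms, and their product is non-zero. So $(*)$ fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:further}]
(i) Put $\Gamma=E(R)$. Since $\Gamma$ is perfect and $\Gamma/\Gamma_J=G(R/J)$, the five-term exact sequence identifies $\Gamma_J/[\Gamma_J,\Gamma]$ with the cokernel in the statement. This cokernel is finite. So the subgroups $[\Gamma_J,\Gamma]$ have finite index, and by (a$'$) they form a base of the profinite topology. Hence $C(\Gamma)=\varprojlim\Gamma_J/[\Gamma_J,\Gamma]$.

(ii) The closure of $E(R)$ maps onto $\overline{G(R)}$, which gives the product decomposition. Let $N$ be a normal subgroup of finite index in $G(R)$. Applying (b) to $N\cap E(R)$, we find that the image of some $G(R,J)$ in $G(R)/N$ commutes with the image of $E(R)$. The former image contains that of $C(G(R))$.
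\end{proof}

\begin{rem}\label{rem:full}
One cannot replace $E(R)$ by $G(R)$ in Theorem~\ref{thm:main}~(a). Let $G=\SL_3$, let $R$ be the coordinate ring of $\SL_3\times\SL_3$ over $\ZZ$, and let $X=\SU(3)\times\SU(3)$. Evaluation gives a homomorphism from $G(R)/E(R)$ to the group of homotopy classes $[X,\SL_3(\mathbb C)]=[X,\SU(3)]$. This group is finitely generated and nilpotent~\cite{Wh}, hence residually finite. The classes of the two projections do not commute, because $\SU(3)$ is not homotopy abelian~\cite{AJT}. So $G(R)/E(R)$ has a non-abelian finite quotient. By Corollary~\ref{cor:further}~(ii) it is also a quotient of $C(G(R))$. Examples with non-abelian $\SL_n(R)/E_n(R)$ are well known; see~\cite{Bak}.
\end{rem}

\end{document}
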